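\documentclass{svproc}
\usepackage{amsmath,amssymb,url}

\newcommand{\K}{\mathsf{K}}
\newcommand{\Sfive}{\mathsf{S5}}
\newcommand{\semi}{\rightthreetimes}
\newcommand{\comm}{\mathbin{\lrcorner}}
\newcommand{\dia}{\Diamond}
\newcommand{\Horn}{\mathcal{H}}
\newcommand{\bun}{\mathfrak{B}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\mainmatter
\title{On the Axiomatization of Semiproducts of Horn Modal Logics with S5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Semiproducts of Horn Modal Logics with S5}
\institute{}
\maketitle

\begin{abstract}
This paper axiomatizes the semiproduct with $\Sfive$ of every Kripke complete Horn modal logic, that is, the one-variable fragment of the predicate logic of its frames with expanding domains. It is shown that the semicommutator becomes complete once a universal quantifier may be introduced underneath a nest of boxes. Consequently, a Horn logic is semiproduct-matching with $\Sfive$ exactly when it has a certain propositional interpolation property. For the logics $\K + \dia^{k}\Box p \to \Box^{m}p$ we obtain a full classification: the semiproduct equals the semicommutator iff $km = 0$ or $(k,m) = (1,2)$, and it is finitely axiomatizable iff $k = 0$, $m \leq k+1$, or $(k,m) = (1,3)$. Thus, unlike products, semiproducts of finitely axiomatized Horn logics need not be finitely axiomatizable. In the polymodal setting, both matching and finite axiomatizability are undecidable.
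\end{abstract}

\section{Introduction}\label{sec:intro}

The basic completeness result on products of modal logics is the \emph{product-matching theorem} of Gabbay and Shehtman~\cite{GabShe98} (see also~\cite[Thm.~5.9]{GKWZ03}). It concerns Kripke complete logics whose axioms either express universal Horn conditions or are variable-free, which we call \emph{Horn logics}. The product of two such logics is axiomatized by the axioms of the factors together with commutativity and Church--Rosser axioms. In particular, it is finitely axiomatizable whenever the factors are. If the second factor is $\Sfive$, then its box can be read as a universal quantifier, and the theorem axiomatizes the one-variable fragments of many modal predicate logics with constant domains.

In this paper, we let the domains grow along the accessibility relation. The resulting logic $L \semi \Sfive$ is called a \emph{semiproduct}, or an \emph{expanding product}~\cite{KurZak03,SheShk26}. Expanding domains are the natural semantics for the combination of a normal modal logic with classical quantification theory~\cite{GabSheSkv09}, and semiproducts can be decidable where the corresponding products are not~\cite{GKWZ06}. There is an obvious candidate for an axiomatization, namely the \emph{semicommutator} $L \comm \Sfive$, which omits the Barcan formula from the axioms for the product. When the two logics agree, $L$ is said to be \emph{semiproduct-matching} with $\Sfive$.

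The axiomatic theory of semiproducts is much less complete than that of products. Kurucz and Zakharyaschev proved matching for $\K$, $\mathsf{T}$, $\mathsf{K4}$, $\mathsf{S4}$, and $\Sfive$ (see~\cite{KurZak03} and~\cite[Thm.~9.10]{GKWZ03}). Shehtman and Shkatov~\cite{SheShk23,SheShk26} found further positive examples, but also showed that Horn logics need not be matching. The Euclidean logic $\mathsf{K5}$ is a case in point. For this logic and some of its relatives, Shehtman~\cite{She23} repaired the incompleteness of the predicate calculus with one additional axiom. Nevertheless, as noted in~\cite{SheShk26}, a counterpart of the product-matching theorem has been available only in particular cases. To our knowledge, three questions have remained open. How is $L \semi \Sfive$ axiomatized for an arbitrary Horn logic $L$? Which Horn logics are matching? When matching fails, do finitely many additional axioms always suffice?

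We answer all three questions. First, we show that the semicommutator lacks just one principle, which we call \emph{deep generalization} (Thm.~\ref{thm:main}). Second, we show that a Horn logic is matching iff each of its theorems $C \to \Box A$ factors into theorems $C \to \Box B$ and $B \to A$, where $B$ uses only variables of $C$ (Thm.~\ref{thm:criterion}). Third, we show that finitely many axioms do not always suffice, even if $L$ has one modality and one axiom. The logic $\K + \dia^{2}\Box p \to \Box^{4}p$ is an example. We prove this as part of a classification of all logics $\K + \dia^{k}\Box p \to \Box^{m}p$, which is displayed in Fig.~\ref{fig:classification}. No effective classification exists for arbitrary finite sets of polymodal axioms of this kind (Thm.~\ref{thm:undecidable}).

Our constructions use the Horn closure of an unravelling, as in~\cite{GabShe98}, and represent individuals by runs, as in the method of quasimodels~\cite{GKWZ03}. The difficulty specific to semiproducts is that the closure may connect different branches of the unravelling. An individual born on one branch must then exist on another, although it does not exist at their common ancestor, where the Horn condition was applied.

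We proceed as follows. Sect.~\ref{sec:prelim} defines the logics under consideration, and Sect.~\ref{sec:tools} reduces completeness to the existence of runs. Sect.~\ref{sec:main} gives the general axiomatization and the criterion for matching. Sect.~\ref{sec:finite} and Sect.~\ref{sec:infinite} prove the positive and negative parts of the classification, respectively. Sect.~\ref{sec:undec} treats undecidability, and Sect.~\ref{sec:conclusion} concludes.

\begin{figure}[t]
\noindent\hrule
\begin{center}
\setlength{\tabcolsep}{0.8em}
\begin{tabular}{c|ccccccc}
$k \backslash m$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
0 & M & M & M & M & M & M & M \\
1 & M & F & M & F & N & N & N \\
2 & M & F & F & F & N & N & N \\
3 & M & F & F & F & F & N & N \\
4 & M & F & F & F & F & F & N
\end{tabular}
\end{center}
\hrule
\caption{The semiproduct of $\K + \dia^{k}\Box p \to \Box^{m}p$ with $\Sfive$ either equals the semicommutator (M), or is a proper finitely axiomatizable extension of it (F), or is not axiomatizable with finitely many variables (N).}\label{fig:classification}
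\end{figure}

\section{Logical Preliminaries}\label{sec:prelim}

We first recall Horn logics, and then their combinations with $\Sfive$. For canonical models, the standard translation, saturated models, and Sahlqvist's theorem we refer to~\cite{BlaRijVen01}.

\subsection{Horn Logics}

The \emph{basic language} has denumerably many variables, the Boolean connectives, and a box $\Box_{a}$ for each $a$ in a finite set of indices. All logics are normal, and $L + \Gamma$ is the least logic containing $L \cup \Gamma$. A frame has a relation $R_{a}$ for each index $a$, and we use the same letter for a frame and its set of points. For a word $\alpha$ over the indices, $\Box_{\alpha}$, $\dia_{\alpha}$, and $R_{\alpha}$ denote the corresponding compositions. If there is one index, we write $\Box^{n}$, $\dia^{n}$, and $R^{n}$, and say that $x$ \emph{sees} $y$ when $xRy$.

A \emph{homomorphism} of frames is a map preserving each $R_{a}$. A homomorphism $f$ is a \emph{p-morphism} iff every $a$-successor of $f(x)$ is the image of an $a$-successor of $x$; surjectivity is not required. We write $F_{u}$ for the subframe of $F$ generated by $u$.

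\begin{definition}[Horn Logic]
A \emph{Horn sentence} is the universal closure of a formula $\Phi \to yR_{a}z$, where $\Phi$ is a possibly empty conjunction of atoms $xR_{b}x'$. A \emph{Horn logic} is a Kripke complete logic with a set of axioms each of which is variable-free or defines the same class of frames as a set of Horn sentences. Given such a logic, we let $\Horn$ be the set of all these Horn sentences.
\end{definition}

A Horn logic is determined by an elementary class of frames, and so is canonical by Fine's theorem~\cite{Fin75}. The main examples are axiomatized by \emph{path axioms} $\dia_{\alpha}\Box_{a}p \to \Box_{\beta}p$ (called pseudo-transitive in~\cite{GabShe98}). Such an axiom is Sahlqvist, and it is valid at a point $w$ iff the following condition holds at $w$:
\begin{flushleft}
$\mathbf{(\alpha,a,\beta)}$ \ \ If $wR_{\alpha}x$ and $wR_{\beta}y$, then $xR_{a}y$.
\end{flushleft}
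In the unimodal case we put $\K_{k,m} := \K + \dia^{k}\Box p \to \Box^{m}p$, and call the frames of this logic \emph{$(k,m)$-frames}. For instance, $\K_{0,0} = \mathsf{T}$, $\K_{0,2} = \mathsf{K4}$, $\K_{1,0} = \mathsf{KB}$, and $\K_{1,1} = \mathsf{K5}$.

\subsection{Semiproducts and Semicommutators}

The \emph{extended language} has one further box, written $\forall$.

\begin{definition}[Semiproduct]\label{def:semiproduct}
A \emph{system of expanding domains} on a frame $F$ assigns a non-empty set $D_{w}$ to each $w \in F$ so that $wR_{a}v$ implies $D_{w} \subseteq D_{v}$. It determines a frame for the extended language on the pairs $(w,d)$ with $d \in D_{w}$:
\begin{itemize}
\item[$\blacktriangleright$] the $a$-successors of $(w,d)$ are the pairs $(v,d)$ with $wR_{a}v$;
\item[$\blacktriangleright$] the $\forall$-successors of $(w,d)$ are the pairs $(w,e)$ with $e \in D_{w}$.
\end{itemize}
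The \emph{semiproduct} $L \semi \Sfive$ is the logic of all such frames where $F$ is an $L$-frame.
\end{definition}

More generally, one may fix a frame $(\bigcup_{w}D_{w},E)$ for a unimodal logic $L'$ and add the requirement $dEe$ to the second clause. This defines $L \semi L'$. We need the generalization only in Sect.~\ref{sec:infinite}.

\begin{definition}[Semicommutator]
The \emph{semicommutator} $L \comm \Sfive$ is the least logic in the extended language that contains $L$, the $\Sfive$ axioms for $\forall$, and $\Box_{a}\forall p \to \forall\Box_{a}p$ for each $a$. We say that $L$ is \emph{matching} iff $L \comm \Sfive = L \semi \Sfive$.
\end{definition}

The inclusion $L \comm \Sfive \subseteq L \semi \Sfive$ is immediate. The frames of the semicommutator are essentially the Kripke bundles of Shehtman and Skvortsov (see~\cite{GabSheSkv09}):

\begin{definition}[Bundle]
An \emph{$L$-bundle} $\bun = (X,\sim)$ consists of an $L$-frame $X$ and an equivalence relation $\sim$ on $X$, which interprets $\forall$, such that $s \sim s'$ and $sR_{a}t$ imply $s'R_{a}t'$ for some $t' \sim t$.

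The equivalence classes are called \emph{worlds}, and $\pi(t)$ is the world containing $t$. The worlds form a frame $W$, in which $wR_{a}v$ iff some (equivalently, every) point of $w$ has an $a$-successor in $v$.
\end{definition}

The map $\pi : X \to W$ is a surjective p-morphism. Hence $W$ is an $L$-frame, and a path in $W$ can be lifted to $X$ starting from any point of its first world. (NB. The Church--Rosser axiom $\dia_{a}\forall p \to \forall\dia_{a}p$ is often included in the semicommutator. It is valid in all bundles, and so is redundant by the next lemma.)

\begin{lemma}\label{lem:canonical}
Let $L$ be a Horn logic and let $M \supseteq L \comm \Sfive$ be a logic.
\begin{itemize}
\item[(i)] The canonical frame of $M$ is an $L$-bundle, in which two points are equivalent iff they contain the same formulae of the form $\forall C$. In particular, $L \comm \Sfive$ is the logic of all $L$-bundles.
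\item[(ii)] If $\Box_{\gamma}\forall(\dia_{\alpha}\Box_{a}p \to \Box_{\beta}p) \in M$, and a world $w$ of this bundle has an $R_{\gamma}$-predecessor, then $(\alpha,a,\beta)$ holds at every $t \in w$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If we regard the formulae $\forall C$ as additional variables, then the reduct of the canonical frame of $M$ to the relations $R_{a}$ becomes a generated subframe of the canonical frame of $L$. It is therefore an $L$-frame. The remaining axioms are Sahlqvist and correspond to the conditions on $\sim$. The description of $\sim$ is the usual one for $\Sfive$.

(ii) Some point of $w$ has an $R_{\gamma}$-predecessor, so $t$ contains every instance of $\dia_{\alpha}\Box_{a}p \to \Box_{\beta}p$. Suppose $tR_{\alpha}x$, $tR_{\beta}y$, and $\Box_{a}B \in x$. Then $\dia_{\alpha}\Box_{a}B \in t$, whence $B \in y$. Thus $xR_{a}y$.
\qed
\end{proof}

\section{Tools for Constructing Expanding Domains}\label{sec:tools}

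Throughout this section we fix a Horn logic $L$, an $L$-bundle $\bun = (X,\sim)$ with frame of worlds $W$, and an infinite cardinal $\kappa \geq |X|$. We aim to cover $\bun$ by p-morphic images of frames with expanding domains. The first subsection supplies the underlying $L$-frames, and the second supplies the individuals.

\subsection{Trees and Their Closures}

A \emph{tree} is a frame with a root from which every node is reached by exactly one path, where paths record the indices of their edges. The \emph{depth} $|x|$ of a node $x$ is the length of this path. The \emph{closure} $\cl{T}$ of a tree $T$ is the least frame on the same nodes that contains the edges of $T$ and satisfies $\Horn$.

\begin{lemma}\label{lem:closure}
A homomorphism from $T$ to a frame satisfying $\Horn$ is also a homomorphism from $\cl{T}$.
\end{lemma}

\begin{proof}
The closure is obtained by repeatedly adding conclusions of instances of sentences in $\Horn$. If the map preserves the premises of such an instance, then it preserves the conclusion.
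\qed
\end{proof}

\begin{definition}[Full Tree]
A \emph{full tree} is a tree $T$ with a homomorphism $\ell : T \to W$, called the \emph{labelling}, such that whenever $\ell(x)R_{a}v$, the node $x$ has at least $\kappa$ many $a$-children with label $v$. A \emph{lift} of $T$ is a p-morphism $r : T \to X$ with $\pi r = \ell$.
\end{definition}

\begin{lemma}\label{lem:full}
Every world labels the root of a full tree. If $T$ is a full tree with root $u$, then (i) $\ell : \cl{T} \to W$ is a p-morphism, (ii) $\cl{T}$ is an $L$-frame, and (iii) for every $t \in \ell(u)$ there is a lift $r$ of $T$ with $r(u) = t$.
\end{lemma}

\begin{proof}
A full tree is obtained by unravelling $W$ with $\kappa$ copies of each successor. Claim (i) follows from Lem.~\ref{lem:closure} and fullness. For (ii), $\cl{T}$ satisfies $\Horn$, and a variable-free formula has the same truth value at $x$ as at $\ell(x)$. For (iii), we define $r$ by recursion on depth. If $\ell(x)R_{a}v$, then the set of $a$-successors of $r(x)$ in $v$ is non-empty and has size at most $\kappa$. We map the $a$-children of $x$ with label $v$ onto this set.
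\qed
\end{proof}

\subsection{Runs}

An individual born at a node $u$ has to exist at all nodes reachable from $u$ in the closure. This leads to the following notion.

\begin{definition}[Run]
Let $T$ be a full tree, $F := \cl{T}$, $u \in T$, and $t \in \ell(u)$. A \emph{run for $(u,t)$} is a p-morphism $r : F_{u} \to X$ such that $r(u) = t$ and $\pi r(x) = \ell(x)$ for all $x \in F_{u}$. We say that $\bun$ \emph{has enough runs} iff a run exists for all such $T$, $u$, and $t$.
\end{definition}

\begin{lemma}\label{lem:runs}
If $\bun$ has enough runs, then it validates $L \semi \Sfive$. Hence, if $L \comm \Sfive \subseteq M \subseteq L \semi \Sfive$ and the canonical bundle of $M$ has enough runs, then $M = L \semi \Sfive$.
\end{lemma}

\begin{proof}
Given a world $w$, take a full tree $T$ whose root has label $w$. For $x \in \cl{T}$, let $D_{x}$ be the set of all runs defined at $x$. These sets are non-empty, and they expand because the domain of a run is a generated subframe.

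The map $(x,r) \mapsto r(x)$ is a p-morphism for each $R_{a}$, since runs are. It is also a p-morphism for $\forall$, since $\{r(x) \mid r \in D_{x}\} = \ell(x)$. Its image is thus a generated subframe of $\bun$ which includes $w$ and, by Lem.~\ref{lem:full}-(ii), validates $L \semi \Sfive$. As $w$ was arbitrary, the first claim follows. The second holds because the canonical frame of $M$ refutes all formulae outside $M$.
\qed
\end{proof}

We use two methods for finding runs. The first presents $F_{u}$ as a tree with additional edges. By a \emph{spanning tree} of $F_{u}$ we mean a full tree with root $u$, with the same nodes and labels as $F_{u}$, all of whose edges belong to $F_{u}$.

\begin{lemma}\label{lem:spanning}
A lift of a spanning tree $U$ of $F_{u}$ is a run, provided that it preserves those edges of $F_{u}$ which are not in $\cl{U}$.
\end{lemma}

\begin{proof}
The other edges are preserved by Lem.~\ref{lem:closure}. The successors required of a p-morphism are already present in $U$.
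\qed
\end{proof}

The second method maps the whole of $T$ into a larger frame. The additional points of that frame stand in for the individual at nodes where it does not exist.

\begin{lemma}\label{lem:host}
Let $T$ be a full tree, $u \in T$, and $t \in \ell(u)$. Suppose we have a frame $N$ satisfying $\Horn$, a homomorphism $g : T \to N$, a generated subframe $N'$ of $N$, and a p-morphism $\theta : N' \to X$ such that:
\begin{itemize}
\item[(a)] $g(u) \in N'$ and $\theta g(u) = t$;
\item[(b)] $\theta g(x) \in \ell(x)$ whenever $g(x) \in N'$.
\end{itemize}
Then there is a run for $(u,t)$.
\end{lemma}

\begin{proof}
We define a homomorphism $h : T \to N$ by recursion on depth. We maintain that $h = g$ on the path from the root to $u$, that $h(x) = g(x)$ if $h(x) \notin N'$, and that $\theta h(x) \in \ell(x)$ if $h(x) \in N'$. At the root we put $h = g$.

Suppose that $h(x)$ is defined. If $h(x) \notin N'$, put $h = g$ on all children of $x$. If $h(x) \in N'$, first put $h = g$ on the child of $x$ lying on the path to $u$, if there is one. For each $a$ and $v$ with $\ell(x)R_{a}v$, at least $\kappa$ many $a$-children with label $v$ remain. As $\theta$ is a p-morphism, we can send them to $a$-successors of $h(x)$ whose images under $\theta$ are exactly the $a$-successors of $\theta h(x)$ in $v$. These choices, together with (b), preserve the three requirements.

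By Lem.~\ref{lem:closure}, $h$ is a homomorphism on $F := \cl{T}$. Since $h(u) \in N'$, it maps $F_{u}$ into $N'$. By construction, the restriction of $\theta h$ to $F_{u}$ is a run for $(u,t)$.
\qed
\end{proof}

\section{Deriving the Semiproduct from the Semicommutator}\label{sec:main}

To see what the semicommutator lacks, consider the theorem $\Box(\Box p \to p)$ of $\mathsf{K5}$. Necessitation gives $\forall\Box(\Box p \to p)$, which speaks only of individuals existing at the present world. However, a successor world is reflexive regardless of when an individual was born, and so $\Box\forall(\Box p \to p)$ is valid as well. The latter formula is not in $\mathsf{K5} \comm \Sfive$. It fails in the bundle with two equivalent points $s,t$ and edges $sRt$ and $tRt$.

We should therefore allow $\forall$ to be introduced underneath boxes. In general, the formula being generalized may depend on information about the surrounding worlds. We admit such information so long as it does not depend on the choice of an individual. The first subsection shows that the resulting axioms suffice, and the second determines when they are redundant.

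\subsection{Deep Generalization}

For a set $Q$ of variables, a \emph{$Q$-formula} is a basic formula with all variables in $Q$. A \emph{$Q$-context} is an expression
$$
\eta[\,\cdot\,] = C_{0} \to \Box_{a_{1}}(C_{1} \to \Box_{a_{2}}(\cdots(C_{n-1} \to \Box_{a_{n}}[\,\cdot\,])\cdots))
$$
where $n \geq 0$ and the $C_{i}$ are $Q$-formulae. Such contexts are Goldblatt's necessity forms~\cite{Gol82}, and quantifier rules that operate inside them go back to Thomason~\cite{Tho70}. A superscript $Q$ denotes the substitution of $\forall q$ for every $q \in Q$.

\begin{definition}[Deep Generalization]
The set $\mathrm{DG}(L)$ consists of all formulae $\eta^{Q}[\forall A^{Q}]$ such that $\eta$ is a $Q$-context, $A$ is a basic formula, and $\eta[A] \in L$.
\end{definition}

Note that $A$ may contain variables both inside and outside of $Q$, and that the premise $\eta[A]$ must be a theorem of $L$ itself.

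\begin{lemma}\label{lem:sound}
$\mathrm{DG}(L) \subseteq L \semi \Sfive$.
\end{lemma}

\begin{proof}
Suppose that $\eta^{Q}[\forall A^{Q}]$ fails at $(w_{0},d_{0})$ in a model with expanding domains over an $L$-frame $F$. Then there are a path $w_{0}R_{a_{1}}\cdots R_{a_{n}}w_{n}$ and some $d \in D_{w_{n}}$ such that $(w_{i},d_{0}) \Vdash C_{i}^{Q}$ for $i < n$, and $(w_{n},d) \not\Vdash A^{Q}$.

Define a valuation on $F$ as follows. A variable $q \in Q$ is true at $w$ iff it is true at all pairs $(w,e)$. A variable $p \notin Q$ is true at $w$ iff $d \in D_{w}$ and $(w,d) \Vdash p$. By induction on $B$, we have $w \Vdash B$ iff $(w,e) \Vdash B^{Q}$, provided that $e \in D_{w}$ and either $B$ is a $Q$-formula or $e = d$. Hence $\eta[A]$ fails at $w_{0}$, and so $\eta[A] \notin L$.
\qed
\end{proof}

\begin{theorem}\label{thm:main}
For every Horn logic $L$, we have $L \semi \Sfive = (L \comm \Sfive) + \mathrm{DG}(L)$.
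\end{theorem}

\begin{proof}
Let $M$ be the logic on the right. By Lem.~\ref{lem:runs} and~\ref{lem:sound}, it suffices to show that its canonical bundle has enough runs. Fix a full tree $T$, a node $u$, and $t \in \ell(u)$. We construct the data required by Lem.~\ref{lem:host}.

For each formula $C$ of the extended language, introduce a new variable $q_{C}$. Let $B^{\flat}$ be the basic formula obtained from $B$ by replacing each outermost subformula $\forall C$ with $q_{C}$, and let $\sharp$ be the inverse substitution of $\forall C$ for $q_{C}$. For $x \in T$, let $\Lambda_{x}$ contain $q_{C}$ if $\forall C$ belongs to the points of $\ell(x)$, and $\neg q_{C}$ otherwise. Using a constant $c_{x}$ for each node $x$ and the standard translation, form the first-order theory $\Theta$ which says that:
\begin{itemize}
\item[$\blacktriangleright$] the sentences in $\Horn$ hold;
\item[$\blacktriangleright$] $c_{x}R_{a}c_{y}$ whenever $y$ is an $a$-child of $x$;
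\item[$\blacktriangleright$] every literal in $\Lambda_{x}$ is true at $c_{x}$;
\item[$\blacktriangleright$] $B^{\flat}$ is true at $c_{u}$, for every $B \in t$.
\end{itemize}

\textit{Satisfiability of $\Theta$.} By compactness, we may restrict the last three items to a finite subtree $T'$ containing the root and $u$, to one formula $B \in t$, and to literals over a finite set $Q$ of new variables which includes those of $B^{\flat}$. For $x \in T'$, define the $Q$-formula $\delta_{x}$ recursively as the conjunction of the literals in $\Lambda_{x}$ over $Q$ and of all $\dia_{a}\delta_{y}$ such that $y \in T'$ is an $a$-child of $x$. Since $\ell$ is a homomorphism and $\pi$ is a p-morphism, induction from the leaves shows that $\delta_{x}^{\sharp}$ belongs to every point of $\ell(x)$.

Let $x_{0}R_{a_{1}}\cdots R_{a_{n}}x_{n} = u$ be the path from the root to $u$. Let $\eta$ be the $Q$-context with these indices and with $C_{i} := \delta_{x_{i}}$, and put $A := \delta_{u} \to \neg B^{\flat}$.

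Assume that $\eta[A] \in L$. Then $\eta^{Q}[\forall A^{Q}] \in M$, and substituting $C$ for each $q_{C}$ yields
$$
\eta^{\sharp}[\forall(\delta_{u}^{\sharp} \to \neg B)] \in M.
$$
Lift the path $\ell(x_{0}),\ldots,\ell(x_{n})$ to a path $t_{0},\ldots,t_{n}$ of the bundle. As $\delta_{x_{i}}^{\sharp} \in t_{i}$, we obtain $\forall(\delta_{u}^{\sharp} \to \neg B) \in t_{n}$. But $t_{n} \sim t$ and $\delta_{u}^{\sharp}, B \in t$, a contradiction.

Thus $\eta[A] \notin L$, and by Kripke completeness it fails in a model on an $L$-frame. This model contains a path $w_{0}R_{a_{1}}\cdots R_{a_{n}}w_{n}$ with $w_{i} \Vdash \delta_{x_{i}}$ for all $i \leq n$ and $w_{n} \Vdash B^{\flat}$. We interpret $c_{x_{i}}$ as $w_{i}$, and the constants of the other nodes of $T'$ by witnesses for the diamonds in the formulae $\delta_{x_{i}}$. This satisfies the chosen part of $\Theta$.

\textit{Construction of the run.} Let $N$ be an $\omega$-saturated model of $\Theta$, let $g(x)$ be the interpretation of $c_{x}$, and let $N'$ be the subframe generated by $g(u)$. For $z \in N'$, put $\theta(z) := \{B \mid z \Vdash B^{\flat}\}$. For every $B \in M$ and every word $\alpha$ we have $\Box_{\alpha}B \in t$, and hence $M \subseteq \theta(z)$. It follows that $\theta(z)$ is a maximal $M$-consistent set. Clearly $\theta$ is a homomorphism and $\theta g(u) = t$.

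If $\theta(z)R_{a}s$, then $z \Vdash \dia_{a}B^{\flat}$ for every $B \in s$. By saturation, $z$ has an $a$-successor $z'$ with $\theta(z') = s$, so $\theta$ is a p-morphism. Last, if $g(x) \in N'$, then the literals in $\Lambda_{x}$ and Lem.~\ref{lem:canonical}-(i) give $\theta g(x) \in \ell(x)$. Lem.~\ref{lem:host} now provides the run.
\qed
\end{proof}

\subsection{A Criterion for Matching}

A deep generalization is derivable in the semicommutator if the context can pass all relevant information to $A$ through a $Q$-formula. This turns out to be the only way in which matching can occur.

\begin{definition}[Box Interpolation]
A logic $L$ has \emph{box interpolation} iff whenever $C \to \Box_{a}A \in L$, there is a formula $B$, all of whose variables occur in $C$, such that $C \to \Box_{a}B \in L$ and $B \to A \in L$.
\end{definition}

\begin{theorem}\label{thm:criterion}
A Horn logic is matching iff it has box interpolation.
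\end{theorem}

\begin{proof}
Suppose that $L$ has box interpolation, and let $\eta[A] \in L$ for a $Q$-context $\eta$ with $n$ boxes. We show by induction on $n$ that $\eta[B] \in L$ and $B \to A \in L$ for some $Q$-formula $B$. For $n = 0$ take $B := \top$, and for $n = 1$ use the hypothesis. For $n > 1$, write $\eta[A]$ as $C_{0} \to \Box_{a_{1}}(C_{1} \to \Box_{a_{2}}\eta'[A])$. There is a $Q$-formula $B_{1}$ such that
$$
C_{0} \to \Box_{a_{1}}B_{1} \in L \qquad \text{and} \qquad B_{1} \land C_{1} \to \Box_{a_{2}}\eta'[A] \in L,
$$
and the induction hypothesis applied to the second formula gives $B$.

In a bundle, $\sim$ is a bisimulation that preserves the formulae $\forall q$. Hence $B^{Q} \to \forall B^{Q}$ is valid in all bundles, and so $B^{Q} \to \forall A^{Q} \in L \comm \Sfive$ by Lem.~\ref{lem:canonical}-(i). From $\eta^{Q}[B^{Q}]$ we then derive $\eta^{Q}[\forall A^{Q}]$ by monotonicity. By Thm.~\ref{thm:main}, $L$ is matching.

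Conversely, suppose that $C \to \Box_{a}A \in L$ has no interpolant $B$, and let $Q$ be the set of variables of $C$. Call two points of the canonical model of $L$ equivalent iff they contain the same $Q$-formulae. As the canonical model is modally saturated, this relation is a bisimulation, and we obtain an $L$-bundle.

The set $\Gamma$ of $Q$-formulae $B$ with $C \to \Box_{a}B \in L$ contains $\top$ and is closed under conjunction. By assumption, some point $t$ contains $\Gamma \cup \{\neg A\}$. For each $Q$-formula $D \in t$, the formula $C \land \dia_{a}D$ is consistent, since otherwise $\neg D \in \Gamma$. Hence some point $s$ contains $C$ and all these $\dia_{a}D$, and so has an $a$-successor equivalent to $t$. Under the canonical valuation, $\forall q$ and $q$ agree for $q \in Q$. Therefore $C^{Q} \to \Box_{a}\forall A^{Q}$ fails at $s$, and $L$ is not matching by Lem.~\ref{lem:sound}.
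\qed
\end{proof}

\section{Deriving Finite Axiomatizations for $\K_{k,m} \semi \Sfive$}\label{sec:finite}

We now turn to the logics $\K_{k,m}$. If the two paths in the frame condition share their first $j$ edges, then the condition reduces to a shorter one at the point where they part. Hence $\Box^{j}(\dia^{k-j}\Box p \to \Box^{m-j}p) \in \K_{k,m}$, and by Lem.~\ref{lem:sound} the semiproduct contains
$$
\lambda_{j} := \Box^{j}\forall(\dia^{k-j}\Box p \to \Box^{m-j}p) \qquad (1 \leq j \leq \min(k,m)).
$$
We will show that these formulae suffice when $m \leq k+1$, and that one further axiom suffices when $(k,m) = (1,3)$. We begin with the case where the list is empty.

\begin{lemma}\label{lem:zero}
If $km = 0$, then $\K_{k,m}$ is matching.
\end{lemma}

\begin{proof}
We show that every bundle has enough runs. Let $T$ be a full tree, $F := \cl{T}$, and $t \in \ell(u)$. If $k = 0$, then by induction on the construction of the closure, every edge of $F$ leaving a node $x$ belongs to $\cl{T_{x}}$. Hence $F_{u} = \cl{T_{u}}$ and Lem.~\ref{lem:spanning} applies.

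Let $k \geq 1$ and $m = 0$. Every edge added by the closure lies on a cycle. Thus, if no path of length $k-1$ starts at $\ell(u)$, then no added edge starts in $T_{u}$, and $F_{u} = T_{u}$. Otherwise, let $\ell(u)R^{k-1}v$, and suppose that $u$ has a parent $u'$. Then $\ell(u')R^{k}v$, so $vR\ell(u')$ and $\ell(u)R^{k}\ell(u')$. Lifting this path gives $t' \in \ell(u')$ with $tR^{k}t'$, whence $t'Rt$. A path of length $k-1$ also starts at $\ell(u')$, so we can repeat the argument up to the root. The resulting lifted path extends to a homomorphism $g : T \to X$ with $\pi g = \ell$ and $g(u) = t$. Now apply Lem.~\ref{lem:host} with $N = N' = X$ and $\theta$ the identity.
\qed
\end{proof}

For the remaining cases we need to know the closure of a tree explicitly.

\begin{lemma}\label{lem:levels}
Let $k,m \geq 1$, let $w$ be a point of a $(k,m)$-frame, and let $A_{i}$ be the set of $R^{i}$-successors of $w$. Then $A_{i} \times A_{i'} \subseteq R$ in each of the following cases:
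\begin{itemize}
\item[(i)] $m = k+1$, $i \geq k$, and $i' = i+1$;
\item[(ii)] $m \leq k$, $A_{k} \neq \emptyset$, $i,i' \geq m$, and $i' \equiv i+1 \pmod{d}$, where $d := k+1-m$;
\item[(iii)] $(k,m) = (1,3)$, and either $i = 1$ and $i' \geq 3$, or $i \geq 2$ and $i' \geq 4$.
\end{itemize}
Moreover, if $m \leq k$ and $A_{k} \neq \emptyset$, then every point of $\bigcup_{i \geq m}A_{i}$ has a successor.
\end{lemma}

\begin{proof}
(i) For $i = k$ this is the frame condition. Assume the claim for $i$, and let $x \in A_{i+1}$ and $y \in A_{i+2}$ have predecessors $x' \in A_{i}$ and $y' \in A_{i+1}$. Then $x'Ry'$. Any $R^{k-1}$-predecessor $z$ of $x'$ satisfies $zR^{k}x$ and $zR^{k+1}y$, and so $xRy$.

(ii) We first show that the frame is a $(k,k+1)$-frame. Let $x_{0},\ldots,x_{k}$ and $y_{0},\ldots,y_{k+1}$ be paths with $x_{0} = y_{0}$. Then $y_{k}Rx_{m}$. As $1 \leq d \leq k$, we have a path $y_{d},\ldots,y_{k},x_{m},\ldots,x_{k}$, whose length is $(k-d)+1+(k-m) = k$. Since also $y_{d}R^{m}y_{k+1}$, we obtain $x_{k}Ry_{k+1}$.

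Next, $A_{k} \neq \emptyset$ and $A_{k} \times A_{m} \subseteq R$ give $A_{m} \subseteq A_{k+1} = A_{m+d}$. Hence $A_{j} \subseteq A_{j+d}$ for all $j \geq m$. It follows that $A_{i} \times A_{i'} \subseteq A_{n} \times A_{n+1}$ for some $n \geq k$, and (i) applies. It also follows that no $A_{j}$ is empty, which yields the last assertion of the lemma.

(iii) For $x \in A_{1}$, the frame condition at $w$ shows that $xR^{2}y$ implies $xRy$. Thus $x$ sees every point reachable from it by a non-empty path. As $x$ sees all of $A_{3}$, it sees all of $A_{i'}$ for $i' \geq 3$. Now let $y \in A_{i'}$ with $i' \geq 4$. Shortening a path to $y$, we find $x \in A_{1}$ with $xR^{3}y$ and $xRy$, so $yRy$. Every $z \in A_{i}$ with $i \geq 2$ is seen by some $x' \in A_{1}$. Since $x'Ry$ and $yRy$, we have $x'R^{3}y$, and so $zRy$.
\qed
\end{proof}

\begin{lemma}\label{lem:shape}
Let $k,m \geq 1$, with $m \leq k+1$ or $(k,m) = (1,3)$, and let $T$ be a tree. If $T$ has no node of depth $k$, then $\cl{T} = T$. Otherwise, $\cl{T}$ results from $T$ by adding all edges from depth $i$ to depth $i'$, for the pairs $(i,i')$ listed in Lem.~\ref{lem:levels}.
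\end{lemma}

\begin{proof}
The first claim is clear. For the second, the listed edges are in $\cl{T}$ by Lem.~\ref{lem:levels}, so it remains to check that adding them gives a $(k,m)$-frame. In case (i), every edge increases depth by one. In case (ii), every edge increases depth by one modulo $d$, and every path of length at least $m$ ends at depth at least $m$. In case (iii), every edge increases depth or ends at depth at least $4$; thus a path of length $3$ ends at depth at least $3$, and at depth at least $4$ unless it starts at the root. The frame condition follows in each case.
\qed
\end{proof}

\begin{theorem}\label{thm:finite}
Let $k,m \geq 1$ and $L := \K_{k,m}$.
\begin{itemize}
\item[(i)] If $m = k+1$, then $L \semi \Sfive = (L \comm \Sfive) + \{\lambda_{1},\ldots,\lambda_{k-1}\}$.
\item[(ii)] If $m \leq k$, then $L \semi \Sfive = (L \comm \Sfive) + \{\lambda_{1},\ldots,\lambda_{m}\}$.
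\item[(iii)] If $(k,m) = (1,3)$, then $L \semi \Sfive = (L \comm \Sfive) + \{\lambda_{1},\ \Box^{4}\forall(\Box p \to p)\}$.
\end{itemize}
Among these logics $L$, only $\K_{1,2}$ is matching.
\end{theorem}

\begin{proof}
The additional axioms are sound by Lem.~\ref{lem:sound}, since $\Box^{4}(\Box p \to p) \in \K_{1,3}$ by Lem.~\ref{lem:levels}-(iii). In each case we show that the canonical bundle of the logic on the right has enough runs.

Let $T$ be a full tree, $F := \cl{T}$, $t \in \ell(u)$, and $j := |u|$. By Lem.~\ref{lem:spanning} we may assume that $j \geq 1$ and $F_{u} \neq T_{u}$. By Lem.~\ref{lem:canonical}-(ii), $X_{t}$ is a $(k-j',m-j')$-frame whenever $j' \leq j$ and either $j' = 0$ or $\lambda_{j'}$ is among the axioms.

In each case, Lem.~\ref{lem:shape} will give a number $n$ and a node $x_{0} \in T_{u}$ with two properties: the nodes of $F_{u}$ are those of $T_{u}$ together with all nodes of depth at least $n$, and $x_{0}$ sees every node of depth $n$. We then form a spanning tree $U$ of $F_{u}$ as follows. Take the edges of $T$ between nodes of $F_{u}$, delete the edge into $u$ if it is among them, and add edges from $x_{0}$ to the nodes of depth $n$ outside $T_{u}$. The tree $U$ is full because $\kappa$ is infinite. Let $r$ be a lift of $U$ with $r(u) = t$. We must show that $r$ preserves the edges of $F_{u}$ listed in Lem.~\ref{lem:shape}, which include the deleted edge. Depths below always refer to $T$.

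\textit{Case (i).} Here $n = \max(j,k)+1$, and $x_{0}$ is any node of $T_{u}$ of depth $n-1$. Such a node exists because $F_{u} \neq T_{u}$. For all $x \in F_{u}$ we have $tR^{|x|-j}r(x)$. Put $j' := \min(j,k-1)$. By Lem.~\ref{lem:levels}-(i) for the $(k-j',k-j'+1)$-frame $X_{t}$, every $R^{i}$-successor of $t$ sees every $R^{i+1}$-successor of $t$ when $i \geq k-j'$. If $j < k$, this covers all required edges. If $j \geq k$, it covers all $i \geq 1$, and the claim for $i = 0$ is trivial.

\textit{Case (ii).} Here $n = m$. Since $F_{u} \neq T_{u}$, the tree $T$ has a node of depth $k$, and $T_{u}$ has a node of depth at least $m$. By fullness and the last assertion of Lem.~\ref{lem:levels}, applied in $W$, the tree $T_{u}$ has an infinite branch. Choose $x_{0}$ on it with $|x_{0}| \geq m$ and $|x_{0}| \equiv m-1 \pmod{d}$. For every $x \in F_{u}$, the path from $u$ to $x$ in $U$ shows that
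$$
tR^{i}r(x) \quad \text{for some } i \geq |x|-j \text{ with } i \equiv |x|-j \pmod{d}.
$$
Put $j' := \min(j,m-1)$. The frame $X_{t}$ is a $(k-j',m-j')$-frame with an infinite path from $t$. By Lem.~\ref{lem:levels}-(ii), every $R^{i}$-successor of $t$ sees every $R^{i'}$-successor of $t$ when $i,i' \geq m-j'$ and $i' \equiv i+1 \pmod{d}$. If $j < m$, this covers all required edges. If $j \geq m$, it covers all $i,i' \geq 1$. In that event $X_{t}$ is also a $(k-m,0)$-frame, so $tR^{d}t$, and the exponent $0$ can be replaced by $d$.

\textit{Case (iii).} Here $x_{0} = u$, with $n = 3$ if $j = 1$ and $n = 4$ otherwise. The frame $X_{t}$ is transitive, so $tRr(x)$ for all $x \neq u$ in $F_{u}$. This covers the edges starting at depth $1$. Consider an edge from $x$ to $y$ with $|y| \geq 4$. By the last axiom and Lem.~\ref{lem:canonical}-(ii), $r(y)$ is reflexive. Thus $tRr(y)$ and $tR^{3}r(y)$, whether or not $y = u$. If $x = u$ we are done. Otherwise $tRr(x)$, and the frame condition gives $r(x)Rr(y)$.

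\textit{Matching.} For $(k,m) = (1,2)$, the list of axioms in (i) is empty. In the other cases, consider the closure of the infinite binary tree. It is serial, and so it becomes a bundle when $\sim$ is the universal relation. By Lem.~\ref{lem:shape}, some node of depth $k-1$ fails to see some node of depth $m-1$. Indeed, in (i) and (iii) the nodes of depth $k-1$ see only their children (and $k \geq 2$ in (i)), while in (ii) no added edge ends at depth $m-1$. Hence $\dia^{k-1}\Box p \to \Box^{m-1}p$ can be refuted at the root, and the bundle refutes $\lambda_{1}$.
\qed
\end{proof}

For $k = m = 1$, the additional axiom is $\Box\forall(\Box p \to p)$, which is the one familiar from the study of $\mathsf{K5}$ in~\cite{She23}.

\section{Ruling Out Finite Axiomatizations for $\K_{k,m} \semi \Sfive$}\label{sec:infinite}

In the preceding section, the edges that a run had to preserve were forced by Horn conditions at points where the individual exists. This changes for the remaining values of $k$ and $m$. A long branch can now provide a common successor to arbitrarily many worlds reachable from a short branch. An individual born on the short branch has no access to the long path that produces this successor. We will see that no bounded number of variables can express its existence. The argument is of the pigeonhole type used for products in, e.g.,~\cite{KurMar12}.

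\begin{lemma}\label{lem:bad}
Let $L := \K_{k,m}$, where $k \geq 1$, $m \geq k+2$, and $(k,m) \neq (1,3)$. For each $n \geq 2$ there is a finite $L$-bundle $\bun_{n}$ with distinct equivalent points $z_{1},\ldots,z_{n}$, none of which has a successor, such that:
\begin{itemize}
\item[(i)] $\bun_{n}$ refutes a formula $\varphi_{n} \in L \semi \K$;
\item[(ii)] every bundle obtained by identifying two of the points $z_{i}$ validates $L \semi \Sfive$.
\end{itemize}
\end{lemma}

\begin{proof}
We will give an $L$-frame $W$, a frame $H$ without paths of length $m$, and a p-morphism $\pi : H \to W$. The bundle $\bun_{n}$ is the disjoint union of $W$ and $H$, where $\pi$ is extended by the identity on $W$ and $\sim$ is the kernel of $\pi$. Its frame of worlds is thus $W$.

For (ii), we write $H'$ for the quotient of $H$ and $z_{*}$ for the identified point, and we show that the quotient bundle has enough runs. For a point of the component $W$, the labelling $\ell$ itself gives a run. For a point $z_{i}$, the frame $F_{u}$ is a single node without edges, and the run is trivial. Only the other points of $H'$ need attention.

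\textit{Case $k \geq 2$.} The frame $W$ consists of two paths
$$
w \to a_{1} \to \cdots \to a_{k} \qquad \text{and} \qquad w \to b_{1} \to \cdots \to b_{m},
$$
together with the edges $a_{k} \to b_{m}$ and $b_{k} \to b_{m}$. A path using one of the last two edges has length at most $k+1 < m$. Hence the only path of length $m$ leads from $w$ to $b_{m}$. The $R^{k}$-successors of $w$ are $a_{k}$ and $b_{k}$, so $W$ is an $L$-frame.

The frame $H$ consists of a path $t_{1} \to \cdots \to t_{k-1}$ and points $s_{1},\ldots,s_{n}$, $z_{1},\ldots,z_{n}$, with edges $t_{k-1} \to s_{i}$ for all $i$, and $s_{i} \to z_{j}$ for $i \neq j$. We put $\pi(t_{i}) := a_{i}$, $\pi(s_{i}) := a_{k}$, and $\pi(z_{j}) := b_{m}$. Let
$$
\varphi_{n} := \dia^{m}\top \to \Box\forall\Big(\bigwedge_{i=1}^{n}\dia^{k-1}\Box p_{i} \to \dia^{k}\bigwedge_{i=1}^{n}p_{i}\Big).
$$
To see that $\varphi_{n} \in L \semi \K$, suppose that $xR^{m}y$, $xRu$, and $e \in D_{u}$, and that $uR^{k-1}x_{i}$ and $(x_{i},e) \Vdash \Box p_{i}$ for each $i$. Every $x_{i}$ sees $y$ by the frame condition. Hence $uR^{k}y$ and $(y,e)$ satisfies every $p_{i}$. In $\bun_{n}$, make $p_{i}$ true exactly at the $z_{j}$ with $j \neq i$. The inner implication then fails at $t_{1} \sim a_{1}$, so $\varphi_{n}$ fails at $w$.

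For (ii), note that every $s_{i}$ sees $z_{*}$. Extend $H'$ to a frame $N$ by new points $w,b_{1},\ldots,b_{m-1}$ and edges
$$
w \to t_{1}, \qquad w \to b_{1} \to \cdots \to b_{m-1} \to z_{*}, \qquad b_{k} \to z_{*}.
$$
The only path of length $m$ in $N$ leads from $w$ to $z_{*}$. The $R^{k}$-successors of $w$ are $b_{k},s_{1},\ldots,s_{n}$, and all of them see $z_{*}$. Thus $N$ is an $L$-frame with $H'$ as a generated subframe. For each $i$, there is a homomorphism $\sigma_{i} : W \to N$ which fixes $w,b_{1},\ldots,b_{m-1}$ and sends $a_{1},\ldots,a_{k},b_{m}$ to $t_{1},\ldots,t_{k-1},s_{i},z_{*}$. Lem.~\ref{lem:host}, with $g := \sigma_{i}\ell$, $N' := H'$, and $\theta$ the inclusion, gives the runs for $t_{1},\ldots,t_{k-1}$ and $s_{i}$.

\textit{Case $k = 1$ and $m \geq 4$.} The frame $W$ has points $w$, $a$, $b_{1},\ldots,b_{m-1}$, $v_{1},\ldots,v_{n}$, $z$, and for all $i$ the edges
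$$
w \to b_{1} \to \cdots \to b_{m-1} \to v_{i} \to z, \qquad w \to a \to v_{i}, \qquad b_{1} \to v_{i}, \qquad b_{2} \to z.
$$
A path using an edge outside the first group has length at most $3$. Hence the paths of length $m$ lead from $w$ to some $v_{i}$, or from $b_{1}$ to $z$. The successors of $w$ see every $v_{i}$, and the successors of $b_{1}$ see $z$, so $W$ is an $L$-frame.

The frame $H$ consists of the edges $t \to s_{ij} \to z_{j}$ for all distinct $i,j \in \{1,\ldots,n\}$. We put $\pi(t) := a$, $\pi(s_{ij}) := v_{i}$, and $\pi(z_{j}) := z$. Let
$$
\varphi_{n} := \dia^{m+1}\top \land \bigwedge_{i=1}^{n}\dia^{m}\forall q_{i} \to \Box\forall\Big(\bigwedge_{i=1}^{n}\Box(q_{i} \to \Box p_{i}) \to \dia^{2}\bigwedge_{i=1}^{n}p_{i}\Big).
$$
To see that $\varphi_{n} \in L \semi \K$, suppose that its antecedent holds at $(x,d)$. Choose $x'$, $y$, and $y_{i}$ with $xRx'R^{m}y$, $xR^{m}y_{i}$, and $(y_{i},d) \Vdash \forall q_{i}$. The frame condition gives first $x'Ry_{i}$ and then $y_{i}Ry$. If $xRu$, $e \in D_{u}$, and $dEe$, then $uRy_{i}$ and $(y_{i},e) \Vdash q_{i}$. Thus, if $(u,e)$ satisfies the antecedent of the inner implication, then $(y,e)$ satisfies every $p_{i}$, as required. In $\bun_{n}$, make $q_{i}$ true exactly on $\pi^{-1}(v_{i})$, and $p_{i}$ true exactly at the $z_{j}$ with $j \neq i$. The inner implication then fails at $t \sim a$, so $\varphi_{n}$ fails at $w$.

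For (ii), a run for $(u,s_{ij})$ is obtained by sending all nodes of $F_{u}$ other than $u$, which have label $z$, to the successor of $s_{ij}$. It remains to treat $t$. For each $i$, choose a point $s_{i}^{*}$ among the $s_{ij}$ which sees $z_{*}$. This is possible because two distinct $z_{j}$ were identified. Let $\sigma$ fix $w,b_{1},\ldots,b_{m-1}$ and send $a,v_{i},z$ to $t,s_{i}^{*},z_{*}$. Extend $H'$ to a frame $N$ by the new points $w,b_{1},\ldots,b_{m-1}$ and the $\sigma$-images of the edges of $W$.

As before, the paths of length $m$ in $N$ lead from $w$ to some $s_{i}^{*}$, or from $b_{1}$ to $z_{*}$. The successors $t,b_{1}$ of $w$ see every $s_{i}^{*}$, and the successors $b_{2},s_{1}^{*},\ldots,s_{n}^{*}$ of $b_{1}$ see $z_{*}$. Thus $N$ is an $L$-frame, and Lem.~\ref{lem:host} applies with $g := \sigma\ell$, $N' := H'$, and $\theta$ the inclusion.
\qed
\end{proof}

\begin{theorem}\label{thm:infinite}
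Let $k \geq 1$, $m \geq k+2$, and $(k,m) \neq (1,3)$. No logic $M$ with $\K_{k,m} \semi \K \subseteq M \subseteq \K_{k,m} \semi \Sfive$ is axiomatizable with finitely many variables.
\end{theorem}

\begin{proof}
Suppose that $M$ has a set of axioms in $l$ variables, and let $n := 2^{l}+1$. Any valuation of these variables in $\bun_{n}$ agrees on two of the points $z_{i}$. Identifying these points is a p-morphism of models, since they are equivalent and have no successors. By Lem.~\ref{lem:bad}-(ii), all axioms of $M$ are true in the quotient, and hence under the original valuation. Thus $\bun_{n}$ validates $M$, contrary to Lem.~\ref{lem:bad}-(i).
\qed
\end{proof}

The theorem applies in particular to the semiproducts with $\K$, $\mathsf{T}$, $\mathsf{K4}$, $\mathsf{S4}$, and $\Sfive$. The corresponding products are all finitely axiomatizable~\cite{GabShe98}. Combining Lem.~\ref{lem:zero} with Thm.~\ref{thm:finite} and~\ref{thm:infinite}, we arrive at the classification of Fig.~\ref{fig:classification}:

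\begin{corollary}\label{cor:classification}
The logic $\K_{k,m}$ is matching iff $km = 0$ or $(k,m) = (1,2)$. The semiproduct $\K_{k,m} \semi \Sfive$ is finitely axiomatizable iff $k = 0$, $m \leq k+1$, or $(k,m) = (1,3)$.
\end{corollary}

\section{Undecidability of Matching and Finite Axiomatizability}\label{sec:undec}

With several modalities, path axioms can imitate the productions of a grammar, as in the grammar logics of~\cite{FarPen88}. We use this to show that Cor.~\ref{cor:classification} has no effective extension to finite sets of polymodal path axioms.

Let $G$ be a context-free grammar with terminal alphabet $\Sigma$, start symbol $S$, and language $\mathcal{L}(G)$. As indices we take all symbols of $G$ and four new symbols $c,e,f,\#$. Writing $\varepsilon$ for the empty word, let $L_{G}$ be axiomatized by the path axioms for the following conditions:
\begin{itemize}
\item[$\blacktriangleright$] $(\varepsilon,Y,\beta)$ for each production $Y \to \beta$, and $(\varepsilon,f,S\#)$;
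\item[$\blacktriangleright$] $(\varepsilon,e,c)$, and $(\varepsilon,e,ea)$ for each $a \in \Sigma$;
\item[$\blacktriangleright$] $(c,f,e\#)$.
\end{itemize}
The first group yields $(\varepsilon,f,\alpha\#)$ at every point, for $\alpha \in \mathcal{L}(G)$. The other two yield the same condition for \emph{all} $\alpha \in \Sigma^{*}$, but only at points with a $c$-predecessor. By Lem.~\ref{lem:sound}, the semiproduct therefore contains
$$
\psi_{\alpha} := \Box_{c}\forall(\Box_{f}p \to \Box_{\alpha\#}p) \qquad (\alpha \in \Sigma^{*}).
$$

We again need to know the closure $F$ of a tree $T$. The relations for $c$, $\#$, and the terminals are unchanged. The relation $R_{Y}$ joins the ends of the tree paths whose word is derivable from $Y$, and $R_{e}$ joins the ends of those with a word in $\{c,e\}\Sigma^{*}$. The relation $R_{f}$ has edges of two kinds:
\begin{itemize}
\item[(1)] edges joining the ends of a tree path whose word is $f$, or is $\gamma\#$ with $\gamma$ derivable from $S$;
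\item[(2)] edges from a $c$-child of a node $w$ to a node reached from $w$ by a tree path with a word in $\{c,e\}\Sigma^{*}\#$.
\end{itemize}
Indeed, all these edges are forced, and they satisfy the conditions because $f$ occurs in no premise.

\begin{lemma}\label{lem:grammar}
(i) $L_{G} \semi \Sfive = (L_{G} \comm \Sfive) + \{\psi_{\alpha} \mid \alpha \in \Sigma^{*}\}$. (ii) If $\alpha \in \mathcal{L}(G)$, then $\psi_{\alpha} \in L_{G} \comm \Sfive$. (iii) If $\alpha \notin \mathcal{L}(G)$, then $\psi_{\alpha} \notin (L_{G} \comm \Sfive) + \{\psi_{\beta} \mid \beta \neq \alpha\}$.
\end{lemma}

\begin{proof}
(i) Consider a full tree $T$ over the canonical bundle of the logic on the right, and let $t \in \ell(u)$. If $u$ is not a $c$-child, then $F_{u} = \cl{T_{u}}$ and Lem.~\ref{lem:spanning} gives a run.

Suppose that $u$ is a $c$-child of $w$. Let $Z$ be the set of nodes outside $T_{u}$ that are reached from $w$ by a word in $\{c,e\}\Sigma^{*}\#$. The trees $T_{z}$ with $z \in Z$ are disjoint from each other and from $T_{u}$. No $z \in Z$ is a $c$-child, so $F_{z} = \cl{T_{z}}$. Attaching these trees to $T_{u}$ by $f$-edges from $u$ thus gives a spanning tree $U$ of $F_{u}$. Every edge of $F_{u}$ outside $\cl{U}$ is an $f$-edge from $u$ to a node reached from $u$ by some word $\alpha\#$ with $\alpha \in \Sigma^{*}$. A lift of $U$ sending $u$ to $t$ preserves this edge, by $\psi_{\alpha}$ and Lem.~\ref{lem:canonical}-(ii). The claim follows by Lem.~\ref{lem:runs} and~\ref{lem:spanning}.

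(ii) In this case $\Box_{f}p \to \Box_{\alpha\#}p \in L_{G}$.

(iii) Take the closure of the tree in which every node has exactly one child for each index. Add $f$-edges joining the ends of all tree paths with a word $\beta\#$, where $\beta \in \Sigma^{*} \setminus \{\alpha\}$. The result is an $L_{G}$-frame whose relations are all serial, so it is a bundle under the universal relation. It validates every $\psi_{\beta}$ with $\beta \neq \alpha$. The root is not a $c$-child and $\alpha \notin \mathcal{L}(G)$, so there is no $f$-edge from the root to the node reached by $\alpha\#$. Hence the bundle refutes $\psi_{\alpha}$.
\qed
\end{proof}

\begin{theorem}\label{thm:undecidable}
Given a finite set of polymodal path axioms for a logic $L$, it is undecidable whether $L$ is matching, and it is undecidable whether $L \semi \Sfive$ is finitely axiomatizable.
\end{theorem}

\begin{proof}
By Lem.~\ref{lem:grammar}, $L_{G}$ is matching iff $\mathcal{L}(G) = \Sigma^{*}$, which is undecidable~\cite{HopUll79}. A finitely axiomatizable logic is axiomatized by a finite subset of any given set of axioms for it. Hence the same lemma shows that $L_{G} \semi \Sfive$ is finitely axiomatizable iff $\Sigma^{*} \setminus \mathcal{L}(G)$ is finite. This is undecidable as well. For a new terminal $b$, the context-free language $\mathcal{L}(G) \cup \mathcal{L}(G)\,b\,(\Sigma \cup \{b\})^{*}$ has an empty complement if $\mathcal{L}(G) = \Sigma^{*}$, and an infinite complement otherwise.
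\qed
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have axiomatized the semiproduct with $\Sfive$ of every Horn logic by adding deep generalization to the semicommutator, and have characterized matching by box interpolation. For a single unimodal path axiom, we determined whether no additional axioms, finitely many, or infinitely many are needed, and gave the axioms explicitly in the finite cases. Finite axiomatizability, which the product-matching theorem guarantees under constant domains, can thus be lost under expanding domains, and in general one cannot decide when it is lost.

Our negative result in Sect.~\ref{sec:infinite} covers a range of second factors, but the completeness proofs are specific to $\Sfive$. They use the fact that runs can be chosen independently of one another once the worlds are fixed. With $\K$ or $\mathsf{S4}$ as the second factor, related individuals must remain related at all worlds where both exist. We leave open whether box interpolation characterizes matching in those cases too. We also leave open whether the two problems of Thm.~\ref{thm:undecidable} are decidable for finite sets of unimodal path axioms.

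\end{document}
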